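\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Qs}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\Os}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\title[Quotient sets in Smale's mean value problem]{From logarithmic capacity to\\ all quotient sets in Smale's mean value problem}
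\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Smale's mean value problem concerns the quotients $p(c)/c$ at the critical points of a polynomial with $p(0)=0$ and $p'(0)=1$. We determine all limits of the set of quotients. A compact set is such a limit exactly when it satisfies one inequality between logarithmic capacities, and then every distribution on it occurs. The circle of radius $4$ recovers Goel's theorem that Smale's constant is $4$. The quotients can also all cluster at $\pm2$, and they can cluster at a single point exactly when it lies in the closed unit disk. The proof rests on an approximation theorem that controls every critical point together with its critical value. We end with new sharp mean value inequalities. In particular, the optimal universal constant in Tischler's form of the problem is $2+\sqrt{17}/2$.
\end{abstract}
\maketitle

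\section{Introduction}

Call a polynomial $p$ of degree $n\ge2$ \emph{normalized} if $p(0)=0$ and $p'(0)=1$. Each critical point $c$ gives a secant slope $p(c)/c$, which we call a \emph{quotient} of $p$. Write
\[
 \Qs(p)=\Bigl\{\frac{p(c)}c:p'(c)=0\Bigr\},\qquad
 \mu_p=\frac1{n-1}\sum_{p'(c)=0}\delta_{p(c)/c},
\]
where the sum counts multiplicity. A complex mean value theorem asserts that $\Qs(p)$ always meets some given set. Smale proved this for the disk $|x|\le4$ and conjectured it for the unit disk \cite{Smale}. Tischler proposed a smaller disk centered at $1/2$ \cite{Tischler}. Both conjectures are false \cite{Tyson,AC}, and Goel has shown that the radius $4$ cannot be reduced \cite{Goel}.

The results of Smale and Goel concern one number, the distance from $\Qs(p)$ to the origin. This paper determines what the whole set can look like.

\subsection{The main result}

The polynomials $z-z^n/n$ and $((1+z)^n-1)/n$ have quotient sets $\{1-1/n\}$ and $\{1/n\}$. Hence $\{1\}$ and $\{0\}$ are limits of quotient sets. It turns out that $\{-1\}$ and $\{2,-2\}$ are also limits, while $\{2\}$ is not. So the answer depends on the arguments of the quotients as well as their moduli.

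Let $\mathfrak C$ be the family of compact connected subsets of $\C$ that contain $0$ and at least one other point. For a nonempty compact set $E\subset\C\setminus\{0\}$ and $C\in\mathfrak C$, the set
\[
 C/E=\{u/x:u\in C,\ x\in E\}
\]
is again in $\mathfrak C$. With $\capa$ denoting logarithmic capacity, define
\begin{equation}\label{eq:K}
 \K(E)=\sup_{C\in\mathfrak C}\frac{\capa(C/E)}{\capa C}.
\end{equation}
Set $\K(E)=\infty$ if $0\in E$. Limits of compact sets are taken in the Hausdorff metric.

\begin{theorem}[Capacity criterion]\label{thm:main}
For a nonempty compact set $E\subset\C$, the following are equivalent.
\begin{enumerate}
\item $E$ is a limit of sets $\Qs(p)$ with $p$ normalized.
\item $\K(E)\ge1$.
\item For every probability measure $\mu$ on $E$, there are normalized polynomials $p_n$ of degree $n=2,3,\dots$ such that $\Qs(p_n)\to E$ and $\mu_{p_n}\to\mu$ weakly.
\end{enumerate}
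\end{theorem}

\begin{proof}
See Section~\ref{sec:completion}.
\end{proof}

For the circle $E=\{|x|=L\}$, Koebe's theorem gives $\K(E)=4/L$. This case of Theorem~\ref{thm:main} is the statement that Smale's constant is $4$. Here are three other cases.

\begin{corollary}[Examples]\label{cor:examples}\leavevmode
\begin{enumerate}
\item A point $\{x\}$ is a limit of quotient sets if and only if $|x|\le1$.
\item For every $k\ge1$, the $k$-point set $\{x:x^k=4^{k-1}\}$ is a limit of quotient sets.
\item No proper closed subset of the disk $|x|\le4$ contains a quotient of every normalized polynomial.
\end{enumerate}
\end{corollary}

The criterion also yields sharp mean value theorems that do not follow from Smale's. For a simply connected domain $\Omega\ne\C$ containing $0$, let $\rad\Omega=|\Phi'(0)|$, where $\Phi$ maps the unit disk conformally onto $\Omega$ and fixes $0$.

\begin{theorem}[Sharp mean value inequalities]\label{thm:sharp}
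Let $G$ be a compact intersection of disks $\{|x-b|\le\rho\}$, each with $\rho\ge\sqrt{17}\,|b|$, and suppose that its interior $G^\circ$ contains $0$. Then $G$ contains a quotient of every normalized polynomial if and only if $\rad G^\circ\ge4$. For $|b|\le1$,
\begin{equation}\label{eq:sharp}
 \sup_p\ \min_{p'(c)=0}\left|\frac{p(c)}c-b\right|=2+\sqrt{4+|b|^2},
\end{equation}
where the supremum is over all normalized polynomials.
\end{theorem}

\begin{proof}
See Section~\ref{sec:sharp-proof}.
\end{proof}

The case $b=1/2$ is Tischler's problem. The case $b=1$ measures how far the real mean value theorem is from holding: if $\deg p\ge2$ and $p'(a)\ne0$, then some critical point $c$ satisfies
\[
 \left|\frac{p(c)-p(a)}{c-a}-p'(a)\right|\le(2+\sqrt5)\,|p'(a)|,
\]
and the constant is optimal.

\subsection{The mechanism}

Necessity comes from continuing the inverse of $p$ over a domain that avoids the critical values. Most of the work lies in the converse.

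The inequality $\K(E)>1$ provides a normalized conformal map $F$ on a domain $\Omega$ with the following property. Every point of $\partial F(\Omega)$ equals $xz$ for some $x\in E$ and some $z\notin\Omega$. We replace $F$ by a covering map branched over a large finite set $V\subset\partial F(\Omega)$, and approximate this map by polynomials whose critical values all lie in $V$.

Choose disjoint Jordan domains around the points of $V$. Each critical point then lies in its own component of their preimage. Only finitely many of these components reach a given compact subset of $\Omega$. We keep their critical values and move their critical points to suitable positions $z$, by attaching thin strips to $\Omega$. The other components have small total area. We change their critical values, one at a time, by a quasiconformal deformation that hardly moves any point. After these two steps every quotient is near $E$.

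\subsection{Relation to the earlier constructions}

We follow the plan of Adamczewski and Colbrook \cite{AC}, who explain the counterexample found by GPT-6 Astra: first build a holomorphic model, then transfer it to polynomials. We also use an idea from Goel's proof \cite{Goel}, in which narrow channels carry finitely many asymptotic directions of the model to one favorable boundary point. There are three differences.
\begin{enumerate}
\item The transfers in \cite{AC,JN,Goel} produce quotients that fill out the boundary values of $f(z)/z$, where $f$ is the model. Our transfer keeps the critical values in a fixed finite set.
\item We then prescribe the critical values individually. This gives control of arguments and allows disconnected limit sets.
\item We prove a refinement of Koebe's theorem that evaluates $\K$ for off-center circles.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:previous} reviews earlier work and Section~\ref{sec:necessity} proves necessity. Section~\ref{sec:models} builds the models, and Section~\ref{sec:transfer} transfers them to polynomials. Section~\ref{sec:prescribe} proves a general approximation theorem and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

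We write $\D$ for the unit disk, $\T=\partial\D$, and $D(z,r)$ for an open disk. Conformal means holomorphic and injective. An analytic Jordan domain is the image of $\D$ under a map that is conformal near $\ol\D$.

\subsection{AI disclosure}

This paper was written by an AI model, Claude, starting from \cite{AC}. The proofs use no machine computation and have not been formally verified.

\section{Previous work on the quotients}\label{sec:previous}

\subsection{The smallest modulus}

Smale's bound applies Koebe's theorem to an inverse branch defined on a disk. Beardon, Minda, and Ng \cite{BMN} and Crane \cite{Crane} improved it in each fixed degree. Crane used continua of least capacity through prescribed points, and Proposition~\ref{prop:necessity} is a version of that idea. After the counterexample in \cite{AC}, Jatar and Ng showed that the universal constant exceeds $1.1018$ \cite{JN}. Goel then proved that it equals $4$ \cite{Goel}. Our comparisons are with the arXiv version of that paper, and our proofs do not use its result.

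\subsection{Other constraints on the quotients}

Tischler conjectured that some quotient $x$ satisfies $|x-\frac12|\le\frac12-\frac1n$, and proved this for $n\le4$ \cite{Tischler}. Tyson disproved it for every $n\ge5$ \cite{Tyson}. The table compares \eqref{eq:sharp} with the ranges that follow from the theorems of Smale and Goel.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Center $b$ & Earlier range & Exact value\\
\hline
$0$ & $4$ & $4$\\
$1/2$ & $[3.5,\,4.5]$ & $2+\sqrt{17}/2=4.0615\ldots$\\
$1$ & $[3,\,5]$ & $2+\sqrt5=4.2360\ldots$\\
\hline
\end{tabular}
\end{center}

Jiang and Wang showed that the geometric mean of the moduli of the quotients is unbounded \cite{JW}. The dual conjecture \cite{DS} predicts a quotient of modulus at least $1/n$; see \cite{KK} for recent work. That bound depends on the degree, and our results do not decide it. However, Corollary~\ref{cor:examples}(i) shows that the modulus there cannot be replaced by the real part.

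\subsection{Approximation with control of critical values}

Approximating a covering surface by finite-sheeted surfaces goes back to Nevanlinna \cite{Nevanlinna}. Ebenfelt, Khavinson, and Shapiro related lemniscates to conformal welding \cite{EKS}. Bishop's quasiconformal folding \cite{Bishop} adds sheets to match conformal structures and then makes a correction of small support. Bishop and Lazebnik used it to confine the critical points and, separately, the critical values in Runge's theorem \cite{BL}. Sections~\ref{sec:transfer} and~\ref{sec:prescribe} draw on these ideas. We need to control each pair $(c,p(c))$, and we give a direct proof that does not use folding.

\section{The capacity obstruction}\label{sec:necessity}

For $C\in\mathfrak C$, let $\Omega_C$ be the component of $\{z\in\C:1/z\notin C\}$ that contains $0$. It is simply connected, and
\begin{equation}\label{eq:dictionary}
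 \rad\Omega_C=\frac1{\capa C},\qquad \frac1w\in C\quad(w\in\partial\Omega_C).
\end{equation}
Every simply connected domain $\Omega\ne\C$ containing $0$ arises in this way, from $C=\{0\}\cup\{1/z:z\notin\Omega\}$. Koebe's theorem says that $|u|\le4\capa C$ on $C$; see \cite{Duren} for the classical facts on conformal maps used below. Note that $\K$ increases with $E$, and that
\[
 \K(\{x\})=1/|x|,\qquad \K(tE)=\K(E)/|t|.
\]

\begin{proposition}[Necessity]\label{prop:necessity}
Every normalized polynomial satisfies $\K(\Qs(p))\ge1$.
\end{proposition}

\begin{proof}
Put $E=\Qs(p)$ and assume $0\notin E$. Let $\mathfrak C_p$ consist of the sets in $\mathfrak C$ that contain $1/c$ for every critical point $c$. The infimum $\beta$ of their capacities is positive, by Koebe's theorem.

Take $C\in\mathfrak C_p$. Then $C/E$ contains every $1/p(c)$, so $\Omega_{C/E}$ contains no critical value. The inverse branch $g$ of $p$ with $g(0)=0$ therefore extends conformally to $\Omega_{C/E}$. Its image contains no critical point, because $p\circ g$ is the identity. Hence the image is $\Omega_{C'}$ for some $C'\in\mathfrak C_p$. Since $g'(0)=1$,
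\[
 \beta\le\capa C'=\capa(C/E)\le\K(E)\capa C.
\]
Taking the infimum over $C$ gives $\K(E)\ge1$.
\end{proof}

\begin{lemma}[Passing to limits]\label{lem:semi}
If $E_k\to E$, then $\limsup\K(E_k)\le\K(E)$.
\end{lemma}

\begin{proof}
Assume $0\notin E$ and fix $s>1$. Let $C\in\mathfrak C$ have capacity $1$, and let $\psi$ map $\{|w|>1\}$ conformally onto the exterior of $C/E$, fixing $\infty$. For $a\in C/E$, the growth theorem applied to $1/(\psi(1/t)-a)$ gives
\[
 |\psi(w)-a|\ge\frac{(s-1)^2}s\capa(C/E)\ge\frac{(s-1)^2}{s\max_{x\in E}|x|}
 \qquad(|w|=s).
\]
Since $|u|\le4$ on $C$, we have $C/E_k\to C/E$ uniformly in $C$. For all large $k$, independently of $C$, the set $C/E_k$ thus lies inside the curve $\psi(s\T)$. This gives $\capa(C/E_k)\le s\capa(C/E)$.
\end{proof}

\section{Models with finitely many critical values}\label{sec:models}

\subsection{Covering maps}

Let $V\subset\C\setminus\{0\}$ be a finite set with at least two points. Let $\Pi_\infty:\D\to\C\setminus V$ be the universal covering map. For $N=4,8,16,\dots$, let $\Pi_N:\D\to\C$ be the universal branched covering that has local degree $N$ at every point over $V$ and is unbranched elsewhere \cite[Appendix~E]{Milnor}. Each is the quotient map of a Fuchsian group of deck transformations. We normalize all these maps to fix $0$ with positive derivative.

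The first lemma is a case of Hejhal's convergence theorem \cite{Hejhal}.

\begin{lemma}[Covering maps approximate conformal maps]\label{lem:hejhal}
Let $H$ be conformal on $\D$, with $H(0)=0$ and $H'(0)>0$. If $V$ increases through finite sets whose union is dense in $\partial H(\D)$, then $\Pi_\infty\to H$ locally uniformly.
\end{lemma}

\begin{proof}
The maps form a normal family by Montel's theorem. Since $H$ lifts through each of them, every limit $g$ has $g'(0)\ge H'(0)$. By Hurwitz's theorem, the open set $g(\D)$ misses a dense subset of $\partial H(\D)$. Hence $g(\D)\subset H(\D)$, and Schwarz's lemma gives $g=H$.
\end{proof}

Now fix $V$, and fix smooth Jordan domains $\Delta_v\ni v$, for $v\in V$, with disjoint closures. Each component of $\Pi_N^{-1}(\Delta_v)$ is relatively compact in $\D$ and contains exactly one preimage of $v$. We call this point its \emph{center}. Only finitely many components meet any compact subset of $\D$.

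\begin{lemma}[The centers of the large components]\label{lem:centers}
As $N\to\infty$, we have $\Pi_N\to\Pi_\infty$ locally uniformly. For each $r<1$, there are distinct points $t_1,\dots,t_q\in\T$ and labels $v_1,\dots,v_q\in V$ with the following property. Given $\eta>0$, for all large $N$, every component of $\Pi_N^{-1}(\Delta_v)$ that meets $r\D$ has its center within $\eta$ of some $t_j$ with $v_j=v$.
\end{lemma}

\begin{proof}
Since $4$ divides $N$, the map $\Pi_N$ lifts through $\Pi_4$, so $\Pi_N'(0)\le\Pi_4'(0)$. By Koebe's theorem, the image of the inverse branch of $\Pi_N$ on $D(0,\dist(0,V))$ contains a disk about $0$ that is independent of $N$. The images of this disk under deck transformations are disjoint. The stabilizer of a critical point has order $N$, so $N$ of these images lie at the same hyperbolic distance from that point. Comparing areas shows that the critical points leave every compact subset of $\D$ as $N\to\infty$.

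Write $\Pi_\infty=\Pi_N\circ\omega_N$, where $\omega_N$ is the normalized covering map onto $\D\setminus\Pi_N^{-1}(V)$. Its image contains disks $\rho_N\D$ with $\rho_N\to1$, so $\omega_N'(0)\to1$. Thus $\omega_N$ tends to the identity, and $\Pi_N\to\Pi_\infty$.

Fix $r'\in(r,1)$. Let $U_1,\dots,U_q$ be the components of the sets $\Pi_\infty^{-1}(\Delta_v)$ that meet $r'\D$, and let $v_j$ be their labels. Each $U_j$ is invariant under a parabolic deck transformation $\gamma_j$ and contains a horodisk at its fixed point $t_j$. The $t_j$ are distinct because the $U_j$ are disjoint.

There is a deck transformation $\gamma_{j,N}$ of $\Pi_N$ with $\gamma_{j,N}\circ\omega_N=\omega_N\circ\gamma_j$. It preserves the component $U_{j,N}$ containing $\omega_N(U_j)$, so it fixes the center of that component. Since $\gamma_{j,N}\to\gamma_j$, these centers tend to $t_j$. Finally, $r\D\subset\omega_N(r'\D)$ for large $N$. Every component that meets $r\D$ is then one of the $U_{j,N}$.
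\end{proof}

\subsection{Moving finitely many boundary points}

We use the following standard facts \cite[Section~5.3]{AIM}. A compactly supported Beltrami coefficient of supremum norm less than $1$ belongs to a unique quasiconformal homeomorphism $\theta$ of $\C$ with $\theta(z)=z+O(1/z)$, called the \emph{principal solution}. Moreover:
\begin{itemize}[leftmargin=3.2em]
\item[(QC)] If the coefficients are supported in a fixed disk, have norms bounded by a constant less than $1$, and tend to zero in measure, then the principal solutions tend to the identity uniformly on $\C$.
\end{itemize}
The next lemma is a planar form of the exposing of boundary points by Forstneri\v c and Wold \cite{FW}. We include a proof.

\begin{lemma}[Thin strips]\label{lem:strips}
Let $\Phi$ map $\D$ conformally onto an analytic Jordan domain $\Omega$, and let $B\supset\ol\Omega$ be an open disk. Let $t_1,\dots,t_q\in\T$ be distinct, let $O_1,\dots,O_q\subset B\setminus\ol\Omega$ be nonempty open sets, and let $a>0$. There are an open set $Y\subset B$ with $\area(Y\setminus\Omega)<a$ and maps $\Psi_k$, each conformal near $\ol\D$, such that
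\[
 \Psi_k(\ol\D)\subset Y,\qquad \Psi_k(t_j)\in O_j,\qquad
 \Psi_k\to\Phi\quad\text{locally uniformly in }\D.
\]
\end{lemma}

\begin{proof}
Choose distinct points $\zeta_j\in O_j$. Join $\Phi(t_j)$ to $\zeta_j$ by disjoint smooth arcs that leave $\partial\Omega$ orthogonally and then stay in $B\setminus\ol\Omega$. Let $Y$ be a small neighborhood of the union of $\ol\Omega$ and these arcs. Attach strips of width tending to zero along the arcs, to obtain Jordan domains $\Omega_k$ with $\zeta_j\in\partial\Omega_k$. By Carath\'eodory's kernel theorem, their suitably normalized Riemann maps $\Phi_k$ tend to $\Phi$.

The maps $\Phi_k^{-1}\circ\Phi$ tend to the identity. For large $k$, they send any given closed arc of $\T\setminus\{t_1,\dots,t_q\}$ into $\T$. By reflection, the convergence is uniform on such arcs. The point $\Phi_k^{-1}(\zeta_j)$ lies between the images of arcs on either side of $t_j$, so it tends to $t_j$.

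Choose diffeomorphisms $\chi_k$ of $\ol\D$ that tend to the identity in $C^1$ and satisfy $\chi_k(t_j)=\Phi_k^{-1}(\zeta_j)$. Let $\theta_k$ be the principal solution whose coefficient is that of $(\Phi_k\circ\chi_k)^{-1}$ on $\Omega_k$ and zero elsewhere. By (QC), $\theta_k$ tends uniformly to the identity. The map $\theta_k\circ\Phi_k\circ\chi_k$ is conformal in $\D$ and continuous on $\ol\D$. For large $k$, precomposing it with a dilation $t\mapsto\rho_kt$, with $\rho_k<1$ close enough to $1$, gives $\Psi_k$.
\end{proof}

\section{From covering models to polynomials}\label{sec:transfer}

In this section $V$ and $N<\infty$ are fixed. Write $\Pi=\Pi_N$ and $J=\#V$.

\begin{theorem}[Transfer with fixed critical values]\label{thm:transfer}
Let $\Psi$ be conformal near $\ol\D$. For all large $n$, there are polynomials $P_n$ of degree $n$ with the following properties.
\begin{enumerate}
\item All critical values of $P_n$ lie in $V$, and all local degrees in $\C$ are at most $N$.
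\item There are conformal maps $f_n$, defined on disks that exhaust $\D$, such that $P_n\circ f_n=\Pi$ and $f_n\to\Psi$ locally uniformly.
\item $P_n\to\infty$ uniformly outside each neighborhood of $\Psi(\ol\D)$.
\end{enumerate}
\end{theorem}

We assemble the Riemann surface of $P_n^{-1}$ from $n$ sheets of the covering $\Pi$. The shape of the limiting domain is decided by how these sheets are distributed along $\T$. All implied constants below may depend on $\Pi$ and $\Psi$.

\subsection{Tiles and their sizes}

Cut $\C$ along $J$ disjoint parallel rays that start at the points of $V$ and avoid $0$. A \emph{tile} is the closure in $\D$ of a component of the preimage of the cut plane. The tiles are the images $\gamma T$ of the tile $T\ni0$ under the deck transformations.

Fix $R>\max_{v\in V}|v|$. A tile has $2J$ sides, which lie over the rays. It has $J$ \emph{vertices} in $\D$, which lie over $V$, and these alternate with $J$ \emph{ideal vertices} on $\T$. The part of a tile where $|\Pi|>R$ consists of $J$ \emph{corners}, one ending at each ideal vertex.

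\begin{lemma}[Size estimates]\label{lem:tiles}
There is a constant $A$ such that:
\begin{enumerate}
\item every point of $\D$ is within hyperbolic distance $A$ of a point where $|\Pi|\ge2R$;
\item $\log|\Pi(t)|\le A/(1-|t|)$ for $t\in\D$;
\item $\diam(\gamma T)\le A(1-|\gamma(0)|)^{1/2}$ for every deck transformation $\gamma$;
\item $|t-\xi|\le A(1-|t|)^{1/2}$ if $t$ lies in a corner with ideal vertex $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $T\cap\{|\Pi|\le2R\}$ is compact.

An ideal vertex $\xi$ of $T$ is a cusp. Thus there is a M\"obius map $\tau$ of $\D$ onto the upper half-plane, with $\tau(\xi)=\infty$, such that $\log\Pi=-2\pi i\tau+O(1)$ when $\Imm\tau$ is large. The argument of $\Pi$ is bounded on a corner. On the corner of $T$ at $\xi$, it follows that
\[
 |x-\xi|=O(1-|x|),\qquad \log|\Pi(x)|=O\bigl((1-|x|)^{-1}\bigr).
\]
The zeros of $\Pi$ avoid a horodisk at $\xi$. Hence, with $a=\gamma^{-1}(0)$, the quantity $|\gamma'(\xi)|=(1-|a|^2)/|1-\ol a\xi|^2$ is bounded uniformly in $\gamma$. On the corner,
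\[
 |1-\ol a\xi|\le|1-\ol ax|+|x-\xi|=O(|1-\ol ax|).
\]
The rest of $T$ is compact, so $|\gamma'|=O(1)$ on $T$ and at its ideal vertices, uniformly in $\gamma$.

Now use the identities
\[
 1-|\gamma(x)|^2=|\gamma'(x)|(1-|x|^2),\qquad
 |\gamma(x)-\gamma(y)|^2=|\gamma'(x)||\gamma'(y)||x-y|^2.
\]
The first gives (ii). The second gives (iii) when $y=0$. Together they give (iv) when $y=\xi$.
\end{proof}

\subsection{Closing a polygon}\label{sec:closing}

At each vertex, $N$ sides run to $\T$ and separate the $N$ tiles that meet there. The incidence graph of tiles and vertices is therefore a tree.

Given a finite family of tiles, call a side \emph{free} if it belongs to exactly one of them. A \emph{polygon} is a family obtained from $\{T\}$ by repeatedly adding the tile across a free side. Because the incidence graph is a tree, the new tile meets the old ones only at one vertex and along one or two sides through that vertex. By induction, the union is a topological disk, and the tiles present at each vertex are consecutive. The free sides thus occur in adjacent pairs, one pair at each vertex where fewer than $N$ tiles are present.

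Take a polygon with $n$ tiles. Glue the two sides of each free pair, identifying points with the same image under $\Pi$. The result is an $n$-sheeted branched covering of $\C$, branched only over $V$, with local degrees at most $N$. Its part over $\{|w|\le R\}$ comes from a closed disk by gluing adjacent boundary arcs, so it is a closed disk. Its part over $\{|w|>R\}$ is then a single punctured disk. The surface is therefore conformally $\C$, and the covering is a polynomial $P$ of degree $n$, determined up to an affine change of variable.

A branch $s$ of $(P/R)^{1/n}$ maps $\{|P|>R\}$ conformally onto $\{|s|>1\}$. This region consists of the $nJ$ corners, in the cyclic order in which their ideal vertices occur on $\T$. Advancing by $J$ corners increases $\arg P$ by $2\pi$. Hence
\begin{equation}\label{eq:corner}
 \arg s=\text{constant}+\frac{2\pi\ell}{nJ}+O(n^{-1})
 \quad\text{on the $\ell$th corner}.
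\end{equation}

\subsection{Choosing the polygon and identifying the limit}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\psi$ map $\{|s|>1\}$ conformally onto the exterior of $\Psi(\ol\D)$, fixing $\infty$. Then $h=\psi^{-1}\circ\Psi$ is an orientation-preserving analytic diffeomorphism of $\T$. Define a probability measure by $\nu(I)=|h(I)|/2\pi$. Set
\[
 m=\lfloor n^{1/5}\rfloor,\qquad \delta=m^{-2},\qquad \xi_j=e^{2\pi ij/m}\quad(1\le j\le m),
\]
and let $I_j$ be the arc from $\xi_j$ to the next of these points.

\smallskip\noindent\emph{The polygon.}
By Lemma~\ref{lem:tiles}(iii), a tile $\gamma T$ that meets $\{|t|\le1-\delta\}$ has $1-|\gamma(0)|\ge(A+1)^{-2}\delta^2$. The orbit of $0$ is hyperbolically separated, so there are $O(\delta^{-2})$ such tiles. They form a connected family. Together with all tiles that share a vertex with them, they form a polygon with $n_0=O(m^4)$ tiles. Every other tile has diameter $O(1/m)$.

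Choose integers $n_j\ge0$ with sum $n-n_0$ and $|n_j-(n-n_0)\nu(I_j)|\le1$. For each $j$, choose a radius that ends at a point of $I_j$ which is not an ideal vertex of any tile. This radius meets a free side of every polygon. Add the tile across such a side, and do this $n_j$ times. All the tiles added for the index $j$ lie within $O(1/m)$ of $\xi_j$.

Let $P_n$ be the polynomial obtained by closing the final polygon. It satisfies (i). For every arc $I\subset\T$, the proportion of corners whose ideal vertex lies in $I$ is $\nu(I)+O(1/m)$. By \eqref{eq:corner}, we may multiply $s$ by a unimodular constant so that
\begin{equation}\label{eq:angle}
 \frac s{|s|}=h(\xi)+O(1/m)\quad\text{on every corner with ideal vertex }\xi.
\end{equation}

\smallskip\noindent\emph{The two coordinates.}
Let $g_n$ be the inverse of $s$. Fix the affine variable of $P_n$ by requiring $g_n(s)-\psi(s)\to0$ as $s\to\infty$. By the area theorem, the $g_n$ form a normal family, and the curves $g_n(2\T)$ are uniformly bounded.

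No free side meets $\{|t|<1-\delta\}$. The inclusion of this disk in the surface is therefore a conformal map $f_n$ with $P_n\circ f_n=\Pi$. By Lemma~\ref{lem:tiles}(ii), we have $|\Pi|\le e^{Am^2}<2^nR$ on the disk when $n$ is large. Thus the image of $f_n$ lies inside $g_n(2\T)$. In particular, the $f_n$ are uniformly bounded, and
\begin{equation}\label{eq:dirichlet}
 \iint_{|t|<1-\delta}|f_n'|^2+\iint_{1<|s|<2}|g_n'|^2=O(1).
\end{equation}

The two coordinates overlap near every $\xi_j$. By Lemma~\ref{lem:tiles}(i), there is a point $x_j$ within hyperbolic distance $A$ of $(1-1/m)\xi_j$ such that $|\Pi(x_j)|\ge2R$. Then $1-|x_j|\asymp1/m$, and
\begin{equation}\label{eq:common}
 f_n(x_j)=g_n(s_j)
\end{equation}
for a point $s_j$ with $(\log2)/n\le\log|s_j|=O(m/n)$. Write $\widehat x_j=x_j/|x_j|$ and $\widehat s_j=s_j/|s_j|$. Lemma~\ref{lem:tiles}(iv) and \eqref{eq:angle} give
\begin{equation}\label{eq:directions}
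 \widehat x_j=\xi_j+O(1/m),\qquad \widehat s_j=h(\xi_j)+O(m^{-1/2}).
\end{equation}

\smallskip\noindent\emph{Matching the boundary values.}
By \eqref{eq:directions}, an arc of length $y$ contains $O(m(y+m^{-1/2}))$ of the points $\widehat s_j$. For $0<y\le1/2$, the same bound holds for the overlap of the disks $D((1+y)\widehat s_j,y/2)$. Apply the mean value inequality to $|g_n'|^2$ on these disks. With \eqref{eq:dirichlet} and the Cauchy--Schwarz inequality, this gives
\[
 \frac1m\sum_j|g_n'((1+y)\widehat s_j)|=O\bigl(y^{-1/2}+m^{-1/4}y^{-1}\bigr).
\]
The same estimate holds for $f_n'((1-y)\widehat x_j)$ when $2\delta\le y\le1/2$. Integrate along radii from $s_j$ and from $x_j$, and use \eqref{eq:common}. For fixed $y\in(0,1/2)$ and large $n$, we obtain
\[
 \frac1m\sum_j\bigl|f_n((1-y)\widehat x_j)-g_n((1+y)\widehat s_j)\bigr|
 =O\bigl(\sqrt y+m^{-1/4}\log n\bigr),
\]
with a constant independent of $y$.

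Let $(f,g)$ be a subsequential limit of $(f_n,g_n)$. By \eqref{eq:directions}, the sums converge to an integral, and
\[
 \int_\T\bigl|f((1-y)\xi)-g((1+y)h(\xi))\bigr|\,|d\xi|=O(\sqrt y).
\]
The functions $f\circ\Psi^{-1}$ and $g\circ\psi^{-1}$ are bounded near the analytic curve $\Psi(\T)$. Letting $y\to0$ shows that their nontangential limits agree almost everywhere on it. By Morera's theorem, they join to form an entire function. This function is $z+o(1)$ at infinity, so it is the identity.

Hence $f_n\to\Psi$ and $g_n\to\psi$ along the whole sequence. The first limit proves (ii). The second proves (iii), because $|P_n(g_n(s))|=R|s|^n$.
\end{proof}

\section{Prescribing the critical points and values}\label{sec:prescribe}

\subsection{A general approximation theorem}

The next theorem places every pair $(c,p(c))$ in prescribed open subsets of $\C^2$. Its hypotheses involve only the coordinate projections of these sets.

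\begin{theorem}[Prescribed critical data]\label{thm:data}
Let $F$ be conformal on an analytic Jordan domain $\Omega$. Let $\Os_0,\dots,\Os_k\subset\C^2$ be open sets, where $k\ge1$, and suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $w\in\partial F(\Omega)$, there is $z\notin\Omega$ with $(z,w)\in\Os_0$;
\item for each $z\notin\Omega$ and each $l\ge1$, there is $w$ with $(z,w)\in\Os_l$.
\end{enumerate}
Let $\lambda_1,\dots,\lambda_k>0$ have sum $1$. Then there are polynomials $p_n$ of degree $n$, defined for all large $n$, that converge to $F$ locally uniformly in $\Omega$ and whose critical points split into classes $Z_{n,0},\dots,Z_{n,k}$ with
\[
 (c,p_n(c))\in\Os_l\quad(c\in Z_{n,l}),\qquad
 \frac{\#Z_{n,l}}n\to\lambda_l\quad(l\ge1).
\]
Critical points are counted with multiplicity.
\end{theorem}

\begin{proof}
After translations, assume $0\in\Omega$ and $F(0)=0$. Choose the Riemann map $\Phi:\D\to\Omega$ with $\Phi(0)=0$ and $(F\circ\Phi)'(0)>0$. Fix a compact set $L\subset\Omega$ and $\varepsilon>0$. By a diagonal argument, it suffices to construct the polynomials with $|p_n-F|<2\varepsilon$ on $L$ in place of convergence. The order of the following choices matters: the dilatation is fixed before the area is made small.

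\smallskip\noindent\emph{The critical values.}
Choose a compact neighborhood $L'\subset\Omega$ of $L$. By Lemma~\ref{lem:hejhal}, there is a finite set $V\subset\partial F(\Omega)$ such that
\begin{equation}\label{eq:close}
 |\Pi_\infty\circ\Phi^{-1}-F|<\varepsilon\quad\text{on }L'.
\end{equation}
By (a) and openness, there are points $\zeta_v\notin\ol\Omega$ with $(\zeta_v,v)\in\Os_0$. Let $B$ be an open disk that contains $\ol\Omega$ and these points. By (b) and compactness, there are a finite set $W$ and $\sigma>0$ such that, for each $z\in\ol B\setminus\Omega$ and each $l\ge1$,
\begin{equation}\label{eq:boxes}
 D(z,2\sigma)\times D(w,\sigma)\subset\Os_l\quad\text{for some }w\in W.
\end{equation}
Decrease $\sigma$ so that $D(\zeta_v,2\sigma)\times\{v\}\subset\Os_0$ and $D(\zeta_v,\sigma)\subset B\setminus\ol\Omega$. Require also that $z'\in L'$ and $|F(z')-F(z)|<\varepsilon$ whenever $z\in L$ and $|z'-z|<\sigma$.

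\smallskip\noindent\emph{The dilatation.}
Choose smooth Jordan domains $\Delta_v\ni v$ with disjoint closures, each of which meets every disk $D(w,\sigma)$, $w\in W$. Thin neighborhoods of disjoint arcs will do. For each pair $(v,w)$, choose a diffeomorphism $\theta_{v,w}$ of $\C$ that is the identity outside a compact subset of $\Delta_v$ and sends $v$ into $D(w,\sigma)$. These finitely many maps are $K$-quasiconformal for some $K$.

By (QC), there is $a>0$ with the following property. A $K$-quasiconformal principal solution moves every point by less than $\sigma$, provided that its coefficient vanishes outside a subset of $B$ of area less than $2a$. Choose $r<1$ so that $\Omega_r=\Phi(r\D)$ contains $L'$, and so that $\Omega\setminus\Omega_r$ has area less than $a$ and lies within distance less than $\sigma$ of $\partial\Omega$.

\smallskip\noindent\emph{Placing the large components.}
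Fix $r_1\in(r,1)$, and let $t_j,v_j$ be given by Lemma~\ref{lem:centers} for the radius $r_1$. Apply Lemma~\ref{lem:strips} with $O_j=D(\zeta_{v_j},\sigma)$. We obtain an open set $Y\subset B$ with $\area(Y\setminus\Omega_r)<2a$, and a map $\Psi$ such that
\[
 \ol{\Omega_r}\subset\Psi(r_1\D),\qquad \Psi(\ol\D)\subset Y,\qquad \Psi(t_j)\in O_j,
\]
and such that \eqref{eq:close} holds with $\Psi$ in place of $\Phi$. Next fix $N$ so large that $|\Pi_N\circ\Psi^{-1}-F|<\varepsilon$ on $L'$. By Lemma~\ref{lem:centers}, we may also require that $\Psi$ sends into $D(\zeta_v,\sigma)$ the center of every component of $\Pi_N^{-1}(\Delta_v)$ that meets $r_1\D$.

Let $P_n$ and $f_n$ be given by Theorem~\ref{thm:transfer}. For all large $n$,
\[
 |P_n-F|<\varepsilon\ \text{on }L',\qquad
 \Omega_r\subset f_n(r_1\D),\qquad P_n^{-1}(\Delta_v)\subset Y.
\]
The only possible critical value in $\Delta_v$ is $v$. Each component of $P_n^{-1}(\Delta_v)$ therefore contains exactly one preimage of $v$, again called its center, and every critical point is a center.

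Suppose that such a component meets $\Omega_r$. Then it meets $f_n(U)$ for one of the finitely many components $U$ of $\Pi_N^{-1}(\Delta_v)$ that meet $r_1\D$. For large $n$, all these $U$ lie in the domain of $f_n$. The center is therefore the image of the center of $U$, and it lies in $D(\zeta_v,\sigma)$. Put these critical points in class $0$. Their number is bounded independently of $n$.

\smallskip\noindent\emph{Changing the remaining values.}
The other critical points have multiplicity less than $N$. We can thus divide them into classes $l=1,\dots,k$ of total multiplicity $\lambda_ln+O(1)$. Let $c$ be in class $l$, with $P_n(c)=v$. Its component lies in $Y\setminus\Omega_r$, so $|c-z|<\sigma$ for some $z\in\ol B\setminus\Omega$. Choose $w$ by \eqref{eq:boxes}, and replace $P_n$ by $\theta_{v,w}\circ P_n$ on this component.

Doing this for every such $c$ gives a $K$-quasiregular map $Q$ with the same branch points and local degrees as $P_n$. Its Beltrami coefficient vanishes outside $Y\setminus\Omega_r$. The corresponding principal solution $\theta$ therefore moves every point by less than $\sigma$. The map $p_n=Q\circ\theta^{-1}$ is entire and proper of degree $n$, so it is a polynomial. Its critical points are the points $\theta(c)$, and its critical values are the points $Q(c)$. These pairs lie in $D(\zeta_v,2\sigma)\times\{v\}\subset\Os_0$ for class $0$, and in $\Os_l$ for class $l$, by \eqref{eq:boxes}.

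Finally, let $z\in L$. Then $z'=\theta^{-1}(z)$ lies in $L'\subset\Omega_r$, so $p_n(z)=P_n(z')$. Hence $|p_n(z)-F(z)|<2\varepsilon$.
\end{proof}

\subsection{Completing the proof of the criterion}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i). Proposition~\ref{prop:necessity} and Lemma~\ref{lem:semi} show that (i) implies (ii).

Assume (ii). By a diagonal argument, it suffices to approximate the pair $(E,\mu)$ to any fixed accuracy in all large degrees. We may therefore perturb the pair. If $0\notin E$, multiply it by a number slightly less than $1$. If $0\in E$, replace $E$ by a nearby finite set that omits $0$ and contains a point of modulus less than $1$, and move $\mu$ to this set. In both cases we now have $0\notin E$ and $\K(E)>1$.

Choose $C\in\mathfrak C$ with $\rho=\capa C/\capa(C/E)<1$. Let $\Phi_1$ and $\Phi_2$ be the Riemann maps onto $\Omega_C$ and $\Omega_{C/E}$ that fix $0$ with positive derivative. Define
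\[
 \Omega=\Phi_1(\rho\D),\qquad F(z)=\Phi_2\bigl(\Phi_1^{-1}(z)/\rho\bigr).
\]
By \eqref{eq:dictionary}, $F(0)=0$ and $F'(0)=1$. If $w\in\partial F(\Omega)$, then $1/w=u/x$ with $u\in C\setminus\{0\}$ and $x\in E$. The point $z=1/u$ lies outside $\Omega$ and satisfies $w/z\in E$.

Given $\varepsilon>0$, choose an $\varepsilon$-dense set $x_1,\dots,x_k$ in $E$ and weights $\lambda_l>0$ such that the probability measure $\sum\lambda_l\delta_{x_l}$ is as close to $\mu$ as we wish. The sets
\[
 \Os_0=\{(z,w):z\ne0,\ \dist(w/z,E)<\varepsilon\},\qquad
 \Os_l=\{(z,w):z\ne0,\ |w/z-x_l|<\varepsilon\}
\]
satisfy the hypotheses of Theorem~\ref{thm:data}. The quotients of the resulting polynomials $p_n$ approximate both $E$ and $\mu$. Since $p_n\to F$, the critical points avoid a fixed disk about $0$, while $p_n(0)\to0$ and $p_n'(0)\to1$. Replacing $p_n$ by $(p_n-p_n(0))/p_n'(0)$ thus changes all quotients by $o(1)$, uniformly. This proves (iii).
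\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Part (i) follows from $\K(\{x\})=1/|x|$. For the other parts take $C=[0,1]$, which has capacity $1/4$.

In (ii), the set $C/E$ is the preimage of $[0,4^{1-k}]$ under $u\mapsto u^k$. Its capacity is $(4^{-k})^{1/k}=1/4$, so $\K(E)\ge1$.

For (iii), let $G$ be a proper closed subset of the disk. Choose $x_0\notin G$ with $0<|x_0|<4$, and set $E=\{x_0\}\cup4\T$. Then $C/E$ is the disk $|u|\le1/4$ with a segment attached, so $\K(E)>1$. For $t>1$ close to $1$, the set $tE$ misses $G$ and is a limit of quotient sets.
\end{proof}

\section{Sharp mean value inequalities}\label{sec:sharp}

To prove Theorem~\ref{thm:sharp}, we show that a segment attains the supremum in \eqref{eq:K} when $E=\partial G$. This needs more information about a continuum than Koebe's theorem provides.

\subsection{A refinement of Koebe's theorem}

The first lemma is a variant of the area theorem.

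\begin{lemma}[Mean distance on a continuum]\label{lem:mean}
Let $C$ be a continuum of capacity $1$. If $u_1,\dots,u_k\in C$ and $\alpha_1,\dots,\alpha_k\ge0$ have sum $1$, then
\[
 \sum_{j,l}\alpha_j\alpha_l|u_j-u_l|\le2.
\]
\end{lemma}

\begin{proof}
Let $\psi(w)=w+b_0+O(1/w)$ map $\{|w|>1\}$ onto the exterior of $C$. The function
\[
 q(w)=\psi'(w)\sum_j\alpha_j\Bigl(\frac w{\psi(w)-u_j}\Bigr)^{1/2},
\]
with each root equal to $1$ at infinity, is holomorphic for $|w|>1$ and has $q(\infty)=1$. Let $D_R$ be the region enclosed by $\psi(R\T)$. Averaging over circles and then substituting $z=\psi(w)$ gives
\begin{equation}\label{eq:area}
 2\pi(R-1)\le\iint_{1<|w|<R}\frac{|q(w)|^2}{|w|}
 \le\sum_{j,l}\alpha_j\alpha_l\iint_{D_R}e_{jl},
\end{equation}
where
\[
 e_{jl}(z)=\Bigl|\Ree\Bigl((z-u_j)^{-1/2}\,\ol{(z-u_l)^{-1/2}}\Bigr)\Bigr|.
\]
This function does not depend on the choice of roots.

Suppose that $d=|u_j-u_l|>0$. In the elliptic coordinates
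\[
 z=\tfrac12(u_j+u_l)+\tfrac12(u_j-u_l)\cosh(x+iy),
\]
the product of $e_{jl}$ and the area element is $\frac d2\sinh x\,dx\,dy$. The integral of $e_{jl}$ over the ellipse with foci $u_j,u_l$ and semi-major axis $R$ is therefore $2\pi R-\pi d$. This formula also holds when $d=0$.

Both this ellipse and $D_R$ are within $O(1/R)$ of disks of radius $R$ with fixed centers. Also, $e_{jl}=|z|^{-1}+O(|z|^{-2})$ at infinity, and the integral of $|z|^{-1}$ over any such disk is $2\pi R+o(1)$. Hence
\[
 \iint_{D_R}e_{jl}=2\pi R-\pi|u_j-u_l|+o(1).
\]
Substitute this in \eqref{eq:area} and let $R\to\infty$.
\end{proof}

\begin{lemma}[A cone inside Koebe's disk]\label{lem:cone}
Let $C\in\mathfrak C$ have capacity $1$. There is a point $u_*$ with $|u_*|=4$ such that
\[
 |u-u_*|\le\sqrt{17}\,(4-|u|)\qquad(u\in C).
\]
\end{lemma}

\begin{proof}
Let $u_1\in C$ have the largest modulus $r_1\le4$, and set $u_*=4u_1/r_1$. Take $u\in C$ and put $r=|u|$. If $r\le2$, then $|u-u_*|\le6\le3(4-r)$.

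If $r>2$, apply Lemma~\ref{lem:mean} to $0,u,u_1$ with weights $1-2/r$, $1/r$, $1/r$. Since $r_1\ge r$, we get
\[
 4\Bigl(1-\frac2r\Bigr)+\frac{2|u-u_1|}{r^2}\le2,
 \qquad\text{so}\qquad |u-u_1|\le r(4-r).
\]
Let $\vartheta$ be the angle between $u$ and $u_1$. Then $|u-u_1|^2\ge2rr_1(1-\cos\vartheta)$, and
\[
 |u-u_*|^2=(4-r)^2+8r(1-\cos\vartheta)
 \le(4-r)^2\Bigl(1+\frac{4r^2}{r_1}\Bigr)\le17(4-r)^2.\qedhere
\]
\end{proof}

\subsection{The optimal constants}\label{sec:sharp-proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $E$ be a compact set disjoint from $G^\circ$. Take $C\in\mathfrak C$ of capacity $1$, and let $u_*$ be given by Lemma~\ref{lem:cone}. For $u\in C$ and $\lambda=u/u_*$, each disk $\{|x-b|\le\rho\}$ defining $G$ satisfies
\[
 |\lambda b-b|+|\lambda|\rho\le\sqrt{17}\,|b|(1-|\lambda|)+|\lambda|\rho\le\rho.
\]
Thus multiplication by $\lambda$ maps $G$ into $G$, and $G^\circ$ into $G^\circ$. If $w\in u_*^{-1}G^\circ$, then $uw\notin E$ for every $u\in C$, so $1/w\notin C/E$. Hence $u_*^{-1}G^\circ\subset\Omega_{C/E}$, and \eqref{eq:dictionary} gives
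\begin{equation}\label{eq:KG}
 \K(E)\le\frac4{\rad G^\circ}.
\end{equation}
Equality holds for $E=\partial G$, because $\Omega_{[0,1]/\partial G}=G^\circ$ by convexity.

Suppose that $\rad G^\circ\ge4$ and that $\Qs(p)$ misses $G$. Then it misses $tG$ for some $t>1$. Applying \eqref{eq:KG} to $tG$ gives $\K(\Qs(p))<1$, contrary to Proposition~\ref{prop:necessity}.

Suppose instead that $t=4/\rad G^\circ>1$. Then $t\,\partial G$ misses $G$ and has $\K(t\,\partial G)=1$. By Theorem~\ref{thm:main}, there are polynomials of every large degree with no quotient in $G$.

Finally, the disk $|x-b|<\rho$ has conformal radius $(\rho^2-|b|^2)/\rho$ at $0$. This equals $4$ when $\rho=2+\sqrt{4+|b|^2}$. For $|b|\le1$, this radius satisfies $\rho\ge(2+\sqrt5)|b|\ge\sqrt{17}\,|b|$. The closed disk therefore contains a quotient of every normalized polynomial, and its boundary is a limit of quotient sets. This proves \eqref{eq:sharp}.
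\end{proof}

The necessity of $\rad G^\circ\ge4$ used only convexity. We do not know whether this condition is sufficient for every convex set. In particular, we have not proved the upper bound in \eqref{eq:sharp} for all $b$. Our construction also gives no explicit bound on the degree needed for a given accuracy.

\end{document}
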